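\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\N{\mathbb N}
\newcommand\M{\mathbb M}
\newcommand\cL{\mathcal L}
\newcommand\cB{\mathcal B}
\newcommand\D{\mathsf D}
\newcommand\PCF{\mathrm{PCF}}
\newcommand\Lcd{\Lambda_{\mathsf{cd}}}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\num[1]{\underline{#1}}
\newcommand\pair[1]{\langle #1\rangle}
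\newcommand\cnt{\mathsf{count}}
\newcommand\rep{\mathsf{rep}}
\newcommand\cost{\mathrm{cost}}
\newcommand\Seq{\mathsf{Seq}}
\newcommand\Let[2]{\mathsf{let}\ #1=#2\ \mathsf{in}\ }
\newcommand\Case[1]{\mathsf{case}\ #1\ \mathsf{of}\ }
\newcommand\chk[2]{(#1\stackrel{?}{=}#2)}

\title{The Computational Content of Coherent Differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what deterministic programs gain from coherent differentiation and coherent Taylor expansion. At all types, these operations amount to counting the uses of a variable of ground type. With derivatives of bounded order, the hereditarily extensional programs compute exactly the functionals of PCF, whereas Taylor expansion and finite differences compute more. For PCF with Taylor expansion we build an effectively presented and inequationally fully abstract model, which is a cartesian closed coherent differential category. The observational equivalence of finitary terms is nevertheless undecidable, whatever the monoid of degrees. This strengthens Loader's theorem, of which we obtain a new, topological proof.
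\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In the quantitative models of Linear Logic~\cite{Gir87} a program is a power series, and its derivatives speak about resources. In the expansion
\[
 f(x+\varepsilon u)=f(x)+\varepsilon f'(x)\cdot u+\tfrac{\varepsilon^2}{2}f''(x)\cdot(u,u)+\cdots
\]
the coefficient of $\varepsilon^d$ collects the computations of $f$ in which exactly $d$ calls to the argument are answered by $u$. The differential $\lambda$-calculus~\cite{ER03} turned this observation into syntax. It needs arbitrary sums of terms, and is therefore non-deterministic.

Ehrhard's \emph{coherent differentiation}~\cite{Ehr23a} avoids this by differentiating only at pairs $(x,u)$ whose sum exists. Ehrhard and Walch axiomatized it in \emph{cartesian coherent differential categories} (CCDCs)~\cite{EW23}, as a basis for the semantics of functional languages with derivatives. They then extended it to Taylor expansion~\cite{EW25}, and recently to an arbitrary \emph{monoid of degrees}~\cite{EW26}, which also covers truncated expansions and finite differences. On the syntactic side, Ehrhard designed a coherent differential PCF, called $\Lcd$, with a deterministic abstract machine~\cite{Ehr23b}.

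These works show that differentiation can be added to a deterministic language. They leave open what the extended language computes. The conclusion of~\cite{Ehr23b} raises this question for derivatives. That of~\cite{EW25} calls for a syntactic study of Taylor expansion and of its relation to differentiation. For an extension of PCF the question has three classical forms. Which functionals does it define? What is its fully abstract model? Is the equivalence of its finitary programs decidable?

We start by reducing the differential operators of all types to one construct, which runs a program of ground type and reports how many times it has used a given ground variable (Theorem~\ref{th:count}). Differentiation allows at most one use, and Taylor expansion any number. This reading is suggested by the writable access words of the machine of~\cite{Ehr23b}, an idea due to Geoffroy, and by the link between derivatives and expected numbers of uses in~\cite{Ehr22}.

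Our first answer is that \emph{derivatives of bounded order define no new functional, at any type}. The extensional collapse of such a language is PCF modulo observational equivalence (Theorem~\ref{th:collapse}). This is a counterpart, for sequential programs, of Ehrhard's theorem that the Scott model is the collapse of the relational model~\cite{Ehr12}. Taylor expansion and finite differences behave differently, since they define the strictness test studied by Longley~\cite{Lon02}. For finite monoids of degrees we obtain an exact dichotomy (Corollary~\ref{cor:dichotomy}).

Our second answer is a \emph{fully abstract model of deterministic Taylor expansion} (Theorem~\ref{th:fa}). Full abstraction is known for differential calculi with non-deterministic sums~\cite{BCEM12,LMM13}, and in equational form for probabilistic PCF~\cite{EPT18}. There, a random or erratic choice provides the tests. A deterministic context has fewer tests, and one meets the problem of sequentiality, which motivated hypercoherences~\cite{Ehr93} and multicoherences~\cite{Bou11}. We single out by a decidable condition the finite cliques that are definable. They are the compact elements of a model whose order is inclusion, and which is a CCDC.

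Our third answer is that \emph{finitary equivalence is undecidable for every monoid of degrees} (Theorem~\ref{th:undec}). For PCF this is Loader's theorem~\cite{Loa01}. It does not pass automatically to extensions: equivalence becomes decidable when one adds parallel-or, control operators~\cite{CCF94}, or the two operators of stable PCF~\cite{Pao06}. To our knowledge, it was not known even for PCF with the strictness test. Our proof does not use Loader's. It reduces the contractibility of a loop to the existence of a program, an idea that we borrow from distributed computing~\cite{GK99,HR97}.

Our languages let a program read the degree of a result, which is not a primitive of $\Lcd$. The first and third answers hold for all intermediate languages, so they apply to $\Lcd$ as well. The second one concerns expansions of unbounded order.

\section{Coherent differential languages}

\subsection{Coherence spaces}

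We work in the Kleisli category of coherence spaces with the multiset exponential, a basic model of coherent differentiation and Taylor expansion~\cite{Ehr23a,EW25}. We only need the spaces that interpret the simple types $A,B::=\iota\mid A\to B$. For a context $\Gamma=(x_1:A_1,\dots,x_r:A_r)$ we write $\Gamma\to B$ for $A_1\to\cdots\to A_r\to B$. Every type has the form $\Gamma\to\iota$.

\begin{definition}
Points and coherence are defined by induction on types.
\begin{itemize}
\item A \emph{resource} on $\Gamma$ is a tuple $\gamma=(m_1,\dots,m_r)$, where $m_i$ is a finite multiset of pairwise coherent points of $A_i$. Two resources are \emph{compatible} if their componentwise sum is a resource.
\item A \emph{point} of $\Gamma\to\iota$ is a pair $(\gamma,n)$ of a resource and an integer.
\item Two points are \emph{coherent} if they are equal or if their resources are not compatible. A \emph{clique} is a set of pairwise coherent points.
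\end{itemize}
\end{definition}

We often use the following restatement of the last item.
\begin{equation}
 \text{Two points of a clique that have compatible resources are equal.}\tag{Det}
\end{equation}

\begin{notation}
A point of $\Gamma\to B$ is also written $(\gamma,b)$, where $b$ is a point of $B$. The \emph{size} of $a=(\gamma,n)$ is $|a|=\sum_p(1+|p|)$, where $p$ ranges over the points of $\gamma$ with their multiplicities. For a tuple of cliques $\rho$, we write $\gamma\lhd\rho$ when the support of each $m_i$ is included in $\rho_i$. Application of cliques is $f\cdot x=\{b\mid (m,b)\in f\text{ for some }m\lhd x\}$.
\end{notation}

\subsection{Terms and counting}

As in~\cite{Ehr23b}, PCF has a construct $\mathsf{let}$ that evaluates an integer once:
\[
 M,N::=x\mid\lambda x.M\mid MN\mid\mathsf YM\mid\num n\mid\mathsf{succ}\,M\mid\mathsf{pred}\,M\mid\mathsf{if}(M,N,N')\mid\Let xMN .
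\]
The last five constructs are taken at type $\iota$. A term $\Gamma\vdash M:B$ denotes a clique $\sem M$ of $\Gamma\to B$. Writing $\gamma\vdash M:b$ for $(\gamma,b)\in\sem M$, this clique is generated by the usual rules below. A rule applies only if the sum in its conclusion is a resource.
\begin{itemize}
\item $x:[a]\vdash x:a$ and $0\vdash\num n:n$.
\item $\gamma\vdash\lambda x.M:(m,b)$ if $\gamma,x:m\vdash M:b$.
\item $\gamma_0+\dots+\gamma_j\vdash MN:b$ if $\gamma_0\vdash M:([a_1,\dots,a_j],b)$ and $\gamma_l\vdash N:a_l$ for $1\le l\le j$. The rule for $\mathsf YM$ is the same, with $N=\mathsf YM$.
\item $\gamma+\gamma'\vdash\Let xMN:n$ if $\gamma\vdash M:m$ and $\gamma',x:[m,\dots,m]\vdash N:n$. The rules for $\mathsf{succ}$, $\mathsf{pred}$ and $\mathsf{if}$ likewise have one premise for their first argument.
\end{itemize}
A closed term of type $\iota$ \emph{converges to} $n$ if it denotes $\{n\}$.

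\begin{notation}
We write $\Omega$ for $\mathsf Y(\lambda x.x)$, and $M;N$ for a $\mathsf{let}$ whose variable is not used. Computing with a variable bound by $\mathsf{let}$ consumes no resource. We therefore use computable functions of such variables freely, as well as case tables, whose missing entries are $\Omega$. Tuples of integers are coded by computable bijections $\pair{\dots}$, and conversions between codings are left implicit.
\end{notation}

\begin{definition}
Let $1\le k\le\omega$. The language $\PCF_k$ extends PCF with the binders $\cnt^d_j\,t.M$ for $d\in\N$ and $j\le k$, where $t$, $M$ and the whole term have type $\iota$. Their rule is
\[
 \gamma\vdash\cnt^d_j\,t.M:\pair{d+e,n}\qquad\text{if}\qquad\gamma,t:[0^e]\vdash M:n\ \text{ and }\ d+e\le j,
\]
where $[0^e]$ consists of $e$ copies of $0$. We call $d$ the \emph{counter} and $j$ the \emph{bound}, and we omit $d$ when it is $0$. The union of the $\PCF_k$ for finite $k$ is $\PCF_{<\omega}$.
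\end{definition}

This rule applies the clique $\{([([0^e],n)],\pair{d+e,n})\mid d+e\le j\}$ to $\lambda t.M$, so denotations are still cliques. For a tuple $\vec t$, the term $\cnt_k\,\vec t.M$ is obtained by nesting. It returns all the counts together with the value of $M$.

\begin{definition}
A \emph{language} is a set $\cL$ of closed typed terms denoting cliques, which contains the closed PCF terms and is closed under application. We write $\cL\preceq\cL'$ if every clique denoted in $\cL$ is denoted in $\cL'$. For $M,N$ of type $A$ in $\cL$, the \emph{observational preorder} $M\le_\cL N$ holds if $\sem{CM}\subseteq\sem{CN}$ for all $C:A\to\iota$ in $\cL$.
\end{definition}

\subsection{Differentiation is counting}

Following~\cite{EW26}, a \emph{monoid of degrees} is a partial commutative monoid $\M$ with at least two elements, in which $d+d'=0$ implies $d=0$. We assume that $\M$ is a decidable set of integers, and that its addition is computable with a decidable domain. A degree is \emph{nilpotent} if one of its multiples is undefined.

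The main examples are $\N_k=\{0,\dots,k\}$ with partial addition, and $\N_\omega=\N$. Differentiation is the case $\N_1$, and Taylor expansion is the case $\N$. Finite differences correspond to $\{0,1\}$ with $1+1=1$.

The space of $\M$-indexed summable families of integers is flat, with points $\M\times\N$. We identify it with $\iota$ by a computable bijection $\pair{d,n}$, and we set $d*(\gamma,n)=(\gamma,\pair{d,n})$. Then $\D A$ is identified with $A$ for every type $A$. The $d$-th component of a family $x$ is $\{a\mid d*a\in x\}$.

\begin{definition}
The language $\Lambda_\M$ extends PCF with constants $\D:(A\to B)\to A\to B$. The denotation of $\D$ consists of the points
\[
 \bigl([([a_1,\dots,a_j],b)],\ [d_1*a_1,\dots,d_j*a_j],\ (d_1+\dots+d_j)*b\bigr)
\]
for which the sum of the degrees is defined.
\end{definition}

\begin{remark}\label{rem:lcd}
For $\N_1$ and $\N$, this is the action on morphisms of the functors of~\cite{Ehr23a,EW25}. The structural maps of a CCDC, such as the projections $\pi_i$ and the sum, only rearrange degrees. They are thus PCF programs, and so are the lifted arithmetic operations and conditionals of $\Lcd$. Hence the closed sum-free terms of $\Lcd$ of PCF types form a language $\preceq\Lambda_{\N_1}$, and this is what we mean by $\Lcd$ below.\footnote{Sums are used in $\Lcd$ to write the intermediate states of reduction.} The machine of~\cite{Ehr23b} is sound for coherence spaces and adequate for the relational semantics, which contains ours. Its notion of convergence is therefore the one defined above.
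\end{remark}

\begin{theorem}\label{th:count}
\leavevmode
\begin{enumerate}
\item For $1\le k\le\omega$, the languages $\Lambda_{\N_k}$ and $\PCF_k$ define the same cliques.
\item For every $\M$, the denotation of a term of $\Lambda_\M$ is a directed union of denotations of terms of $\PCF_{<\omega}$.
\item If $\M$ is finite and its non-zero degrees are nilpotent, then $\Lambda_\M\preceq\PCF_{<\omega}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The term $\cnt_k\,t.M$ has the same denotation as $\D(\lambda t.M)\,\num{\pair{1,0}}$, and the other counters and bounds are definable from it. Conversely, let $t^d$ evaluate $t$ exactly $d$ times, and put
\[
 G=\lambda\vec z.\ \Let{\pair{d,n}}{x\,\vec z}(t^d;n).
\]
The judgments for $G$ in which $t$ only takes the value $0$ are $x:[d*a],\,t:[0^d]\vdash G:a$. By the rule for application, $\lambda f\,x\,\vec y.\ \cnt_k\,t.\,f\,G\,\vec y$ denotes $\sem\D$.

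(2) Let $F$ be a finite set of non-zero degrees and let $k$ be finite. Take one variable $t_d$ for each $d\in F$. Define $G$ with $t_d$ in place of $t^d$, where $t_0$ stands for $\num0$ and $t_d$ for $\Omega$ if $d\notin F\cup\{0\}$. Put
\[
 \D_{F,k}=\lambda f\,x\,\vec y.\ \Let{\pair{\vec e,n}}{(\cnt_k\,\vec t.\,f\,G\,\vec y)}\textstyle\pair{\sum_{d\in F}e_d\,d,\ n},
\]
which diverges if the sum is undefined. This term denotes the part of $\sem\D$ in which each non-zero $d_l$ lies in $F$ and occurs at most $k$ times. So $\sem\D$ is the directed union of the $\sem{\D_{F,k}}$, and in particular it is a clique. We conclude because derivations are finite.

(3) Take $F=\M\setminus\{0\}$, and $k$ such that $(k+1)d$ is undefined for all $d\in F$. Then $\sem{\D_{F,k}}=\sem\D$.
\end{proof}

\subsection{Head reduction}

The evaluation contexts of $\PCF_\omega$ are
\[
 E::=[\,]\mid EN\mid\mathsf{succ}\,E\mid\mathsf{pred}\,E\mid\mathsf{if}(E,N,N')\mid\Let xEN\mid\cnt^d_k\,t.E .
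\]
Head reduction applies, inside an evaluation context, the usual rules of PCF and the rules
\[
 \cnt^d_k\,t.E[t]\to\cnt^{d+1}_k\,t.E[\num0],\qquad\cnt^d_k\,t.\num n\to\num{\pair{d,n}}\quad(d\le k).
\]

Consider a context $E$ whose hole and result have type $\iota$. Let $\vec t$ be the variables that its $\cnt$ frames bind, and let $E^{\vec e}$ be obtained by adding $\vec e$ to their counters. Each frame has exactly one premise for its hole. By induction on $E$, a judgment $\gamma\vdash E[P]:n$ therefore holds if and only if we can write
\begin{equation}\label{eq:linear}
 \gamma=\gamma_1+\gamma_2,\qquad\gamma_1,\vec t:[0^{\vec e}]\vdash P:m,\qquad\gamma_2\vdash E^{\vec e}[\num m]:n .
\end{equation}
There is no such judgment if a counter of $E$ exceeds its bound.

\begin{proposition}\label{prop:head}
Head reduction preserves denotations. If $\Gamma\vdash M:\iota$ and $\sem M\ne\emptyset$, it terminates on a numeral or on a term $E[xN_1\cdots N_s]$ with $x\in\Gamma$.
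\end{proposition}

\begin{proof}
Invariance is standard for the rules of PCF, and follows from~\eqref{eq:linear} for $\cnt$. For termination we use the usual quantitative argument~\cite{dC18}. Give weight $0$ to the axioms for numerals, weight $2$ to the rule for $\mathsf Y$, and weight $1$ to the other rules. A derivation types the head redex exactly once, and each step makes it lighter. Indeed a $\beta$-step substitutes derivations for axioms without duplicating them, the first rule for $\cnt$ turns a variable into a numeral, and the other steps remove or lighten a rule. A normal form of any other shape has a counter above its bound, and hence no derivation.
\end{proof}

For closed terms, this says that head reduction is an adequate deterministic evaluator. For open terms, we will need the following description of a call.

\begin{lemma}\label{lem:call}
A point $(\gamma,n)$ belongs to $\sem{E[xN_1\cdots N_s]}$ if and only if there are an integer $m$, finitely many judgments $\delta_{jl},\vec t:[0^{\vec e_{jl}}]\vdash N_j:q_{jl}$, and a judgment $\gamma'\vdash E^{\vec e}[\num m]:n$ with $\vec e=\sum\vec e_{jl}$, such that
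\[
 \gamma=(x:[p])+\textstyle\sum\delta_{jl}+\gamma',\qquad p=([q_{1l}]_l,\dots,[q_{sl}]_l,m).
\]
Two judgments for $N_j$ with the same $q$ and with compatible $\delta$ have the same vector of counts.
\end{lemma}

\begin{proof}
Combine~\eqref{eq:linear} with the rule for application. The last assertion is (Det) in the clique $\sem{N_j}$, since any two multisets $[0^e]$ are compatible.
\end{proof}

\section{Link with PCF}

A derivative can tell $\lambda x.x$ from $\lambda x.(x;x)$, although these terms compute the same function. To ask which \emph{functionals} a language defines, we must restrict attention to the terms that respect extensional equality.

\begin{definition}
In a language $\cL$, let $M\approx N$ at type $\iota$ if $\sem M=\sem N$. Let $M\approx N$ at type $A\to B$ if $MP\approx NP'$ for all $P\approx P'$ in $\cL$. A term is \emph{extensional} if $M\approx M$. The \emph{extensional collapse} of $\cL$ is the quotient of its extensional terms by $\approx$.
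\end{definition}

We will show that bounded counting is of no use to an extensional term. An argument can repeat each of its calls so many times that any attempt to count them exceeds the bound. In the next two subsections, $k$ is a fixed finite bound.

\subsection{Repetition}

\begin{definition}
A point $p=(m_1,\dots,m_s,n)$ is \emph{heavy} if, for each $j$ and each $q\in m_j$, the multiplicity of $q$ in $m_j$ is greater than $k$ and all the points of the resource of $q$ are heavy. For $A=B_1\to\cdots\to B_s\to\iota$, define a PCF term of type $A\to A$ by
\[
 \rep_A=\lambda x\,\vec y.\ (\underbrace{R;\cdots;R}_{k+1}),\qquad R=x\,(\rep_{B_1}y_1)\cdots(\rep_{B_s}y_s).
\]
\end{definition}

By induction on $A$, the term $\rep_A$ denotes the identity in the Scott model. Hence $\rep_AN$ and $N$ are observationally equivalent in PCF, for every closed PCF term $N$.

\begin{lemma}\label{lem:heavy}
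If $(\mu,p)\in\sem{\rep_A}$, then $p$ is heavy, and so are the points of the resource of any $q\in\mu$.
\end{lemma}

\begin{proof}
By induction on $A$. Write $p=(m_1,\dots,m_s,n)$. The resource $(\mu,m_1,\dots,m_s)$ is the sum of the resources of $k+1$ points of $\sem R$. These are equal by (Det), so all multiplicities in the $m_j$ exceed $k$. In this point of $\sem R$, the variable $x$ is used at a single point $q$. Each point $h$ of the resource of $q$ comes from some $(\nu_h,h)\in\sem{\rep_{B_j}}$, and the elements of $m_j$ are those of these $\nu_h$. The induction hypothesis for the $(\nu_h,h)$ gives both assertions.
\end{proof}

\subsection{B\"ohm trees}

A \emph{B\"ohm tree} of PCF is a possibly infinite expression generated by
\[
 b::=\Omega\mid\num n\mid\Let z{x\,(\lambda\vec y_1.b_1)\cdots(\lambda\vec y_s.b_s)}\Case z(m\mapsto b'_m)_{m\in\N}.
\]
Its \emph{approximants} are the PCF terms obtained by keeping finitely many nodes, and its denotation is the union of theirs. It is \emph{computable} if the label of a node is a partial computable function of its position, where undefined means $\Omega$.

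We use the universality theorem for PCF~\cite{AJM00,HO00,LN15} in the following form. For every computable B\"ohm tree $b$ in context $\vec x$, there is a closed PCF term $P$ such that, for all closed PCF terms $\vec N$, the term $P\vec N$ converges to $n$ if and only if $b'[\vec N/\vec x]$ does for some approximant $b'$ of $b$.

\begin{lemma}\label{lem:tree}
For every term $\Gamma\vdash M:\iota$ of $\PCF_k$ there is a computable B\"ohm tree $\cB(M)$ such that $\sem{\cB(M)}\subseteq\sem M$, and such that $\sem{\cB(M)}$ contains every $(\gamma,n)\in\sem M$ for which all the points of $\gamma$ are heavy.
\end{lemma}

\begin{proof}
Apply head reduction to $M$. If it ends on $\num n$, let $\cB(M)=\num n$. If it ends on $E[xN_1\cdots N_s]$, let
\[
 \cB(M)=\Let z{x\,\bigl(\lambda\vec y_j.\,\cB(N_j[\Omega/\vec t\,]\,\vec y_j)\bigr)_{j\le s}}\Case z\bigl(m\mapsto\cB(E[\num m])\bigr)_m .
\]
Otherwise let $\cB(M)=\Omega$. This tree is computable. The judgments for $N_j[\Omega/\vec t\,]$ are those for $N_j$ in which all the counts are zero. The inclusion thus follows from Lemma~\ref{lem:call}, by induction on approximants.

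For the second assertion we use induction on the size of $(\gamma,n)$. The case of a numeral is clear. Otherwise, decompose the point as in Lemma~\ref{lem:call}. Since $p$ is heavy, each $q_{jl}$ occurs at least $k+1$ times. The corresponding resources $\delta$ are parts of $\gamma$, so they are compatible, and the corresponding vectors of counts are equal. If one of these vectors were non-zero, a counter of $E^{\vec e}$ would exceed $k$, which is impossible.

Hence all the $\vec e_{jl}$ vanish. So $(\delta_{jl},q_{jl})$ belongs to $\sem{N_j[\Omega/\vec t\,]}$ and $(\gamma',n)$ to $\sem{E[\num m]}$. These points are smaller than $(\gamma,n)$. Their resources, including the resource of $q_{jl}$, consist of heavy points. By induction they belong to the denotations of the corresponding subtrees, and the result follows.
\end{proof}

\subsection{The extensional collapse}

\begin{theorem}\label{th:collapse}
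Let $\cL\preceq\PCF_{<\omega}$, for instance $\cL=\Lcd$ or $\cL=\Lambda_{\N_k}$ with $k$ finite. Then at every type:
\begin{enumerate}
\item every closed PCF term is extensional;
\item every extensional term of $\cL$ is related by $\approx$ to a closed PCF term;
\item two closed PCF terms are related by $\approx$ if and only if they are observationally equivalent in PCF.
\end{enumerate}
Thus the extensional collapse of $\cL$ is PCF modulo its observational equivalence.
\end{theorem}

\begin{proof}
Item (1) is the fundamental lemma of logical relations. The case of $\mathsf Y$ holds because $\sem{\mathsf YM}=\bigcup_i\sem{M^i\Omega}$ and application is continuous.

We prove (2) and (3) together by induction on the type $\Gamma\to\iota$. By the induction hypothesis, any two related arguments are related to a common PCF term. Hence two extensional terms are related as soon as they agree on all closed PCF arguments. With (1) and Milner's context lemma~\cite{Mil77}, this gives (3).

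For (2), let $M$ be extensional. We may assume that it is a term of $\PCF_k$ with $k$ finite. Let $P$ be a PCF term for the tree $\cB(M\vec x)$, and let $\vec N$ be closed PCF terms. Put $N'_i=\rep\,N_i$. Then $N_i'\approx N_i$ by (3) at a smaller type, and all the points of $\sem{N_i'}$ are heavy by Lemma~\ref{lem:heavy}. Therefore
\[
 \sem{M\vec N}=\sem{M\vec N'}=\sem{P\vec N'}=\sem{P\vec N},
\]
where the middle equality comes from Lemma~\ref{lem:tree}, and the other two from extensionality. So $M\approx P$.
\end{proof}

\begin{proposition}\label{prop:strict}
If $\M$ has a non-zero degree $d$ that is not nilpotent, then $\Lambda_\M$ has an extensional term of type $(\iota\to\iota)\to\iota$ that is related to no PCF term.
\end{proposition}

\begin{proof}
Let $\mathsf{strict}=\lambda f.\ \Let{\pair{e,n}}{\D f\,\num{\pair{d,0}}}\mathsf{if}(e,\num0,\num1)$, where the degree $0$ is coded by the integer $0$. All the multiples $jd$ are defined, and $jd=0$ only for $j=0$. So $\mathsf{strict}\,f$ converges exactly when $f\num0$ does, and it returns $0$ exactly when $f\Omega$ converges. Hence it is extensional. It maps $\lambda x.(x;\num0)$ to $1$ and $\lambda x.\num0$ to $0$. No PCF term does this, by monotonicity in the Scott model.
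\end{proof}

This applies to Taylor expansion and to finite differences. With Theorems~\ref{th:count} and~\ref{th:collapse}, it classifies the finite monoids of degrees.

\begin{cor}\label{cor:dichotomy}
Let $\M$ be finite. The extensional terms of $\Lambda_\M$ define only the functionals of PCF if and only if every non-zero degree is nilpotent.
\end{cor}

\section{A fully abstract model of Taylor expansion}

\subsection{Sequential cliques}

A sequential program either returns at once or calls one of its variables. In PCF, what it does next depends only on the result of this call. With counting, it may also depend on the multiset of computations performed by the arguments that it has passed. We turn this into a condition on sets of points.

\begin{definition}
Let $x:B_1\to\cdots\to B_s\to\iota$ be a variable of $\Gamma$. A \emph{trace} for $x$ is a tuple $\tau=(\mu_1,\dots,\mu_s,m)$, where $m\in\N$ and $\mu_j=[(\delta_{jl},q_{jl})]_l$ is a finite multiset of points of $\Gamma\to B_j$. Its \emph{head point} and its \emph{cost} are
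\[
 p=([q_{1l}]_l,\dots,[q_{sl}]_l,m),\qquad\cost(\tau)=(x:[p])+\textstyle\sum\delta_{jl}.
\]
\end{definition}

\begin{definition}\label{def:seq}
A finite set $X$ of points of $\Gamma\to\iota$ is \emph{sequential} if $X\subseteq\{(0,n)\}$ for some $n$, or if the following holds. There are a variable $x$ and, for each $\xi=(\gamma,n)\in X$, a decomposition $\gamma=\cost(\tau_\xi)+\gamma'_\xi$ with $\tau_\xi$ a trace for $x$, such that:
\begin{enumerate}
\item for each $j$, the set $Y_j$ of all the points occurring in the $j$-th components of the $\tau_\xi$ is sequential;
\item for each $\tau$, the set $X_\tau=\{(\gamma'_\xi,n)\mid\xi=(\gamma,n)\in X,\ \tau_\xi=\tau\}$ is sequential.
\end{enumerate}
\end{definition}

The points of the sets $Y_j$ and $X_\tau$ are smaller than the points of $X$ from which they come. So this is a definition by recursion on the largest size of a point. Each point has finitely many decompositions, so \emph{sequentiality is decidable}.

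\begin{example}
Berry's function~\cite{Ber78} of type $\iota\to\iota\to\iota\to\iota$ is the clique
\[
 \{([0],[1],[\,],0),\ ([\,],[0],[1],0),\ ([1],[\,],[0],1)\}.
\]
It is not sequential, because no variable occurs in all three points. Its proper subsets are sequential.
\end{example}

\begin{proposition}\label{prop:sound}
Every finite subset $X$ of the denotation of a term $M$ of $\PCF_\omega$ is sequential.
\end{proposition}

\begin{proof}
We use induction on the largest size of a point of $X$. Applying $M$ to fresh variables, we may assume that it has type $\iota$. The result is clear if $X$ is empty or if $M$ reduces to a numeral. Otherwise we may assume that $M=E[xN_1\cdots N_s]$, by Proposition~\ref{prop:head}.

Lemma~\ref{lem:call} gives a trace and a decomposition for each point of $X$. We have $Y_j\subseteq\sem{N_j[\num0/\vec t\,]}$. By the last assertion of that lemma, a trace $\tau$ determines the vector $\vec e$. It also determines $m$, so $X_\tau\subseteq\sem{E^{\vec e}[\num m]}$. The induction hypothesis applies to all these sets.
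\end{proof}

\begin{proposition}\label{prop:def}
Let $X$ be a finite sequential set and let $\kappa:X\to\N$ be any function. Then some term of $\PCF_{<\omega}$ denotes $\{(\gamma,\kappa(\gamma,n))\mid(\gamma,n)\in X\}$. In particular $X$ is definable.
\end{proposition}

\begin{proof}
By the same induction. In the base case, take a numeral or $\Omega$. Otherwise take a fresh variable $t_{j,\eta}$ for each $j$ and each $\eta\in Y_j$. Apply the induction hypothesis to $Y_j$ with an injective labelling, and let $G'_j$ be the resulting term of type $\iota$, in the context $\Gamma,\vec y$. Writing $n_\eta$ for the integer component of $\eta$, put
\[
 G_j=\lambda\vec y.\ \Let z{G_j'}\Case z(\text{label of }\eta\mapsto(t_{j,\eta};\num{n_\eta}))_{\eta\in Y_j}.
\]
The judgments for $G_j$ in which the new variables take the value $0$ are $\delta,t_{j,\eta}:[0]\vdash G_j:q$, for $\eta=(\delta,q)\in Y_j$.

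Let $k\ge1$ bound the multiplicities in the traces $\tau_\xi$, and put $P=\cnt_k\,\vec t.\ x\,G_1\cdots G_s$. The counts and the value returned by $P$ form a code of a trace. Thus $\sem P$ consists of the points $(\cost(\tau),\text{code of }\tau)$, where $\tau$ is a trace over the sets $Y_j$ whose multiplicities are at most $k$ and whose cost is a resource.

For each $\tau$ among the $\tau_\xi$, let $P_\tau$ be given by the induction hypothesis for $X_\tau$, with the labelling $(\gamma',n)\mapsto\kappa(\cost(\tau)+\gamma',n)$. The required term is $\Let zP\Case z(\text{code of }\tau\mapsto P_\tau)_\tau$.
\end{proof}

By these two propositions, a finite sequential set is a clique. It remains sequential if one takes a subset, changes the integer components, or adds unused variables. We can thus extend the terminology.

\begin{definition}
A clique is \emph{sequential} if all its finite subsets are. A language is \emph{sequential} if its terms denote sequential cliques.
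\end{definition}

The languages $\PCF_\omega$ and $\Lambda_\M$, for every $\M$, are sequential by Proposition~\ref{prop:sound} and Theorem~\ref{th:count}. If $f$ and $x$ are sequential, then so is $f\cdot x$. Indeed any finite part of it is included in $f_0\cdot x_0$ for some finite, hence definable, $f_0\subseteq f$ and $x_0\subseteq x$.

\subsection{Full abstraction}

A program may contain points that no sequential context can reach, for instance a point that requires Berry's function as an argument. We now remove them.

\begin{definition}
A point $a=(m_1,\dots,m_r,n)$ is \emph{live} if $\{a\}$ and the supports of the $m_i$ are sequential. We write $f^\circ$ for the set of live points of a clique $f$. The domain $\Seq(A)$ is the set of sequential cliques of live points of $A$, ordered by inclusion.
\end{definition}

All the points of $\iota$ are live. The key fact is that liveness is hereditary.

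\begin{lemma}\label{lem:hered}
If $a=(\gamma,n)$ is live, then all the points of $\gamma$ are live.
\end{lemma}

\begin{proof}
By induction on $|a|$. Assume that $\gamma\ne0$, and let $\rho$ be the tuple of the supports of its components. Since $\{a\}$ is sequential, we have $\gamma=\cost(\tau)+\gamma'$, with sequential sets $Y_j$ and $\{(\gamma',n)\}$.

Let $p$ be the head point of $\tau$. The set $\{p\}$ is included in a component of $\rho$, and the support of the $j$-th multiset of $p$ is included in $Y_j\cdot\rho_1\cdots\rho_r$. These sets are sequential, so $p$ is live. By induction, the points $q_{jl}$ of its resource are live.

Each point $(\delta_{jl},q_{jl})$ is then live too. Indeed it belongs to $Y_j$, we have $\delta_{jl}\lhd\rho$, and the supports in $q_{jl}$ are sequential. Likewise $(\gamma',n)$ is live. By induction the points of the $\delta_{jl}$ and of $\gamma'$ are live. Together with $p$, these are all the points of $\gamma$.
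\end{proof}

\begin{proposition}\label{prop:app}
If $f$ and $x$ are sequential cliques, then $(f\cdot x)^\circ=f^\circ\cdot x^\circ$.
\end{proposition}

\begin{proof}
Let $(m,b)\in f$ and $m\lhd x$. The sets $\{(m,b)\}$ and $\{b\}$ are sequential, and so is the support of $m$. Hence $(m,b)$ is live if and only if $b$ is. In that case $m\lhd x^\circ$ by Lemma~\ref{lem:hered}.
\end{proof}

\begin{theorem}[Full abstraction]\label{th:fa}
Let $\cL$ be a sequential language with $\PCF_{<\omega}\preceq\cL$, for instance the language $\Lambda_\N$ of coherent Taylor expansion. For all terms $M,N:A$ of $\cL$,
\[
 M\le_\cL N\quad\text{if and only if}\quad\sem M^\circ\subseteq\sem N^\circ .
\]
Moreover $\Seq(A)$ is an algebraic directed complete partial order. Its compact elements are its finite elements. They are all definable in $\cL$, and they form a decidable set, uniformly in $A$.
\end{theorem}

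\begin{proof}
If $\sem M^\circ\subseteq\sem N^\circ$, then Proposition~\ref{prop:app} gives, for every $C:A\to\iota$,
\[
 \sem{CM}=\sem C^\circ\cdot\sem M^\circ\subseteq\sem C^\circ\cdot\sem N^\circ=\sem{CN}.
\]
Conversely, assume that $M\le_\cL N$, and let $a=(m_1,\dots,m_r,n)$ be a live point of $\sem M$. The set $\{([a],0)\}$ is sequential: take the trace whose head point is $a$ and whose $\delta_{jl}$ are all zero, so that $Y_j$ is the support of $m_j$. By Proposition~\ref{prop:def} this set is denoted by some $C$ in $\cL$. Then $CM$ converges, so $CN$ converges, which means that $a\in\sem N$.

A set belongs to $\Seq(A)$ exactly when its finite subsets do. This gives the order-theoretic assertions. Definability is Proposition~\ref{prop:def}, and decidability follows from that of sequentiality.
\end{proof}

\begin{remark}
The theorem applies to $\Lambda_\M$ whenever some degree has infinitely many distinct multiples, since $\cnt_\omega$ is then definable. It also applies to $\PCF_{<\omega}$, that is, to Taylor polynomials of all finite orders. This last language has an effectively presented fully abstract model, and yet by Theorem~\ref{th:collapse} it defines no more functionals than PCF. For comparison, the fully abstract model of PCF obtained from sequential strategies has an undecidable order on finite elements~\cite{Loa01}, and is not directed complete~\cite{Nor06}.
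\end{remark}

\subsection{The model as a CCDC}

Let $\mathbf{Seq}$ be the category whose objects are contexts. A morphism from $\Gamma$ to $(B_1,\dots,B_s)$ is a tuple of elements of the $\Seq(\Gamma\to B_j)$. To compose two morphisms, one composes them as cliques and keeps the live points.

\begin{cor}
The category $\mathbf{Seq}$ is a cartesian closed CCDC. Two morphisms are summable if and only if, in each component, they are disjoint and their union is sequential.
\end{cor}

\begin{proof}
The Kleisli category of coherence spaces is a CCDC~\cite[Section~5]{EW23}. Its cartesian closed and differential operations are definable in $\Lambda_{\N_1}$, so they preserve sequential cliques. By Proposition~\ref{prop:app} they are compatible with $f\mapsto f^\circ$. Hence $\mathbf{Seq}$ inherits these operations and all the equations between them.

It remains to examine summability. The only possible witness for a pair $(f_0,f_1)$ is $(0*f_0)\cup(1*f_1)$, so the projections are jointly monic. Changing integer components preserves both sequentiality and liveness. This set is therefore a morphism exactly when $f_0$ and $f_1$ are disjoint with a sequential union, and their sum is then this union. The axioms of a left summability structure compatible with products follow from this description. For the witness axiom one uses one more change of integer components.
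\end{proof}

\section{Finitary terms}

A PCF term is \emph{finitary} if its only numerals are $\num0$ and $\num1$, and it is built from these, variables and $\Omega$ by abstraction, application, $\mathsf{if}$ and $\mathsf{let}$. Such a term usually denotes an infinite clique, because a functional argument may call back any number of times. So Theorem~\ref{th:fa} does not decide the equivalence of finitary terms. We show that nothing does.

\begin{theorem}\label{th:undec}
From a finite simplicial complex $K$ and an edge loop $\lambda$ in $K$, one can compute a closed finitary term $\Phi$ with the following properties.
\begin{enumerate}
\item If $\lambda$ is contractible, then $\Phi P$ converges for some finitary term $P$.
\item If $\lambda$ is not contractible, then $\sem\Phi$ has no live point.
\end{enumerate}
Consequently, in every sequential language, it is undecidable whether a finitary term is observationally equivalent to $\Omega$. This holds in particular in PCF, in $\Lcd$, in PCF with the strictness test, and in $\Lambda_\M$ for every $\M$.
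\end{theorem}

The consequence follows from the two items. In the first case $\lambda x.xP$ separates $\Phi$ from $\Omega$, and in the second case no context does, by Proposition~\ref{prop:app}. Contractibility is undecidable, because the word problem for finitely presented groups is~\cite{Boo59}. The rest of this section proves the two items.

\subsection{Refinement of complexes}

Let $\lambda=(\lambda_0,\dots,\lambda_n)$, with $n\ge1$ and $\lambda_n=\lambda_0$. We parametrize this loop by $\ell:\mathbb R\to|K|$. For $0\le i<n$, the path $\ell$ stays at $\lambda_i$ on $[20i,20i+10]$, and follows the edge to $\lambda_{i+1}$ on $[20i+10,20i+20]$. Elsewhere it is equal to $\lambda_0$. Thus every interval of length at most $10$ is mapped into a single closed edge.

Let $\Sigma=[0,20n]^2$ and $W=\Sigma\cap\mathbb Z^2$. All distances are taken in the sup norm. To each $w\in W$ we attach a set $L_w$ of vertices of $K$:
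\begin{itemize}
\item if $w=(i,0)$, it is the smallest simplex that contains $\ell([i,i+6])$;
\item on the other three sides of $\Sigma$ it is $\{\lambda_0\}$, which agrees with the first case at the corners;
\item if $w$ is interior, it is the set of all vertices.
\end{itemize}

\begin{definition}
A \emph{$W$-complex} is a finite simplicial complex $Z$ with a map $u\mapsto w(u)$ from its vertices to $W$. A \emph{solution} of $Z$ is a simplicial map $\varphi:Z\to K$ such that $\varphi(u)\in L_{w(u)}$ for all $u$. The $W$-complex $Z_0$ has $W$ as its set of vertices, and its simplices are the non-empty sets of diameter at most $1$.
\end{definition}

Let $H$ be the following grid on the boundary of a tetrahedron. Its vertices are the $v\in(\frac1{40}\N)^{\mathbb Z/4}$ whose coordinates have sum $1$ and are not all positive. Its simplices are the non-empty sets of diameter at most $\frac1{20}$. For a \emph{colour} $c\in\mathbb Z/4$, let $H_c=\{v\mid v_c=0\}$.

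\begin{definition}
Let $c$ be any map from the vertices of a $W$-complex $Z$ to $\mathbb Z/4$. The \emph{refinement} $Z^c$ has as vertices the pairs $(u,v)$ with $v\in H_{c(u)}$, and $w(u,v)=w(u)$. A set of such pairs is a simplex if its two projections are simplices of $Z$ and of $H$.
\end{definition}

A well-chosen colouring makes the simplices smaller.

\begin{lemma}\label{lem:refine}
If $\lambda$ is contractible, then some iterated refinement of $Z_0$ has a solution.
\end{lemma}

\begin{proof}
Suppose that a real function $\alpha$ on the vertices of $Z$ varies by at most $\varepsilon$ on each simplex. Put $j(u)=\lfloor\alpha(u)/\varepsilon\rfloor$ and $c(u)=j(u)\bmod4$. On $Z^c$, define
\[
 \alpha'(u,v)=\varepsilon\Bigl(j(u)+\sum_{l=1}^3l\,v_{j(u)+l}\Bigr).
\]
Since $v_{j(u)}=0$, the sum lies in $[1,3]$, so $0\le\alpha'(u,v)-\alpha(u)\le3\varepsilon$.

Let $(u,v)$ and $(u',v')$ lie in a common simplex, with $j=j(u)\le j(u')$. Then $j(u')\le j+1$. Using $v_{j(u)}=v'_{j(u')}=0$, we see that $\alpha'(u,v)$ and $\alpha'(u',v')$ are the values at $v$ and $v'$ of the same function $y\mapsto\varepsilon(j+\sum_{l=1}^4l\,y_{j+l})$. So they differ by at most $10\varepsilon/20=\varepsilon/2$.

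We start from the two coordinates of $w$ on $Z_0$, with $\varepsilon=1$, and refine them alternately. This yields complexes with maps $u\mapsto a(u)\in w(u)+[0,6]^2$, under which the simplices have arbitrarily small diameter.

Since $\lambda$ is contractible, there is a continuous $g:\mathbb R^2\to|K|$ such that $g(s,t)=\ell(s)$ if $t\le6$, and $g(s,t)=\lambda_0$ if $s\le6$, $s\ge20n$ or $t\ge20n$. Let $\varphi(u)$ be a vertex whose barycentric coordinate in $g(a(u))$ is largest. For $w(u)$ on the boundary we have $g(a(u))\in|L_{w(u)}|$, so $\varphi(u)\in L_{w(u)}$ in all cases. The chosen coordinate is at least the inverse of the number of vertices of $K$. By uniform continuity, once the simplices are small enough, it is positive in $g(a(u'))$ for every $u'$ in a simplex with $u$. Then $\varphi$ maps a simplex containing $u'$ into the support of $g(a(u'))$, so it is simplicial.
\end{proof}

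On the other hand, no colouring can tear the square. For $w\in W$, let $O_w$ be the set of points of $\Sigma$ at distance less than $1$ from $w$.

\begin{definition}
A $W$-complex is \emph{essential} if $\Sigma$ has an open cover $(O_u)$, indexed by its vertices, such that $O_u\subseteq O_{w(u)}$, and such that every non-empty set of vertices whose $O_u$ have a common point is a simplex.
\end{definition}

The complex $Z_0$ is essential. In an essential complex the map $u\mapsto w(u)$ is onto, because a point $w\in W$ lies in no $O_{w'}$ with $w'\neq w$.

\begin{lemma}\label{lem:essential}
Every refinement of an essential complex is essential. If an essential complex has a solution, then $\lambda$ is contractible.
\end{lemma}

\begin{proof}
The square has covering dimension $2$. So there are closed sets $F_u\subseteq O_u$ whose interiors cover $\Sigma$, and such that no point lies in four of them. Given a colouring, let $d_c(z)$ be the distance from $z$ to the union of the $F_u$ of colour $c$, or $1$ if this union is empty. The four numbers $d_c(z)$ are never all zero. Dividing them by their sum defines a continuous map $z\mapsto y(z)$.

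For $z\in F_u$, the coordinate $c(u)$ of $y(z)$ is zero. Rounding its coordinates gives some $v\in H_{c(u)}$ at distance less than $\frac1{40}$ from $y(z)$. Hence the open sets
\[
 O_{(u,v)}=\{z\in\operatorname{int}F_u\mid\|y(z)-v\|<\tfrac1{40}\}
\]
cover $\Sigma$. If some of them have a common point, their indices form a simplex of $Z^c$.

Now let $\varphi$ be a solution, and let $(\psi_u)$ be a partition of unity subordinate to $(O_u)$. Then $h(z)=\sum_u\psi_u(z)\varphi(u)$ defines a continuous map $\Sigma\to|K|$. If $z$ lies on a side of $\Sigma$ and $z\in O_u$, then $w(u)$ lies on the same side. So $h=\lambda_0$ on three sides. On the fourth, $h(s,0)$ and $\ell(s)$ both lie in the smallest simplex that contains $\ell([s-1,s+7])$. The boundary loop of $h$ is thus linearly homotopic to $\lambda$, and it is contractible.
\end{proof}

\subsection{The term $\Phi$}

The term $\Phi$ runs its argument once for each $w\in W$, and asks it for one bit $b(w)$, where $b:W\to\{0,1\}$ is a fixed non-constant function. It supplies two tools. The first one refines the current complex, and the second one reveals $b(w)$ in exchange for a solution.

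\begin{notation}
The term $\chk Pn$ evaluates $P$ once, and converges if and only if the result is $n$. An indexed family of such tests is executed in some fixed order. Colours and vertices are passed as tuples of bits, which we write as single arguments. We omit the underlining of numerals.
\end{notation}

We use the three triples of Berry's function,
\[
 g_1=(0,1,\Omega),\qquad g_2=(\Omega,0,1),\qquad g_3=(1,\Omega,0).
\]
The first two are accepted by $r_0$ and the last one by $r_1$, where
\begin{align*}
 r_0&=\lambda a_1a_2a_3.\ \Let z{a_2}\Case z\bigl(1\mapsto\chk{a_1}0;0\ \mid\ 0\mapsto\chk{a_3}1;0\bigr),\\
 r_1&=\lambda a_1a_2a_3.\ \chk{a_1}1;\chk{a_3}0;1 .
\end{align*}

Let $J$ be $Z_0$ or $H$, let $v$ be a vertex of $J$, and let $w\in W$. The \emph{switch} $s_{w,v}$ has one ground parameter $z_\sigma$ for each simplex $\sigma$ of $J$:
\begin{align*}
 s_{w,v}=\lambda(z_\sigma)_\sigma\,G\,z_*.\ &\Let z{z_{\{v\}}}\Case z\\
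 &0\mapsto\chk{z_\sigma}0_{\sigma\ne\{v\}};\ \chk{Gg_1}0;\ \chk{Gg_2}0;\ 0\\
 &1\mapsto\chk{z_\sigma}1_{\sigma\supsetneq\{v\}};\ \chk{Gg_3}1;\ \chk{z_*}{b(w)};\ 1 .
\end{align*}
We refer to its two branches as \emph{mode} $0$ and \emph{mode} $1$.

Let $\vec\nu_{w,v}$ be the $W$-indexed tuple that has $v$ at position $w$, and whose other bits are all $\Omega$. For a vertex $c$ of $K$, let $\vec y_c$ be the tuple indexed by the simplices $\sigma$ of $K$ that has $1$ at $\sigma$ if $c\in\sigma$, and $\Omega$ otherwise. We set
\begin{align*}
 S_w&=\lambda(z_{w'})_{w'\in W}\,G.\ \Let c{z_w}\chk{G\,s_{w,v}\,\vec\nu_{w,v}}{b(w)}_{v\in H_c};\ b(w),\\
 T_w&=\lambda(z_{w'})_{w'\in W}\,G.\ \Let c{z_w}\chk{G\,r_0\,\vec0\,\Omega}0;\ \chk{G\,r_1\,\vec y_c\,b(w)}1;\ b(w),\\
 \Phi&=\lambda f.\ \chk{f\,S_w\,T_w\,s_{w,w}}{b(w)}_{w\in W};\ 0 .
\end{align*}
In $S_w$ the value $c$ is a colour and the switches are those of $H$. In $T_w$ it is a vertex of $K$, and $T_w$ diverges unless $c\in L_w$. In $\Phi$ the switches are those of $Z_0$. All the case distinctions are finite, so $\Phi$ is finitary.

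\subsection{Contractible loops}

\begin{proof}[Proof of Theorem~\ref{th:undec}, item (1)]
By Lemma~\ref{lem:refine} there are refinements $Z_{i+1}=Z_i^{c_i}$ for $i<h$, and a solution $\varphi$ of $Z_h$. A vertex of $Z_i$ is a tuple $(w,v_1,\dots,v_i)$. Given a function $c$ on these vertices, let $\mathsf{rd}(c)$ be the $W$-indexed tuple whose component $w$ reads $v_1,\dots,v_i$ from the variables $\nu_{1,w},\dots,\nu_{i,w}$ and returns $c(w,v_1,\dots,v_i)$. Put $P=\lambda S\,T\,s_0.P_0$, where
\[
 P_i=S\ \mathsf{rd}(c_i)\ (\lambda s_{i+1}\,\vec\nu_{i+1}.P_{i+1})\quad(i<h),\qquad P_h=T\ \mathsf{rd}(\varphi)\ (\lambda r\,\vec y\,e.R).
\]
The term $R$ is the case $i=0$ of the family
\[
 R_{\sigma_0\dots\sigma_{i-1}}=s_i\ (R_{\sigma_0\dots\sigma_{i-1}\sigma})_\sigma\ r\ e\quad(i\le h),\qquad R_{\sigma_0\dots\sigma_h}=y_{\sigma'} .
\]
Here $\sigma'$ is a simplex of $K$ that contains $\varphi(u)$ for all the vertices $u$ of $Z_h$ lying in $\sigma_0\times\dots\times\sigma_h$. It exists because these vertices, if there are any, form a simplex.

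Consider the environment that corresponds to a vertex $u=(w,v_1,\dots,v_h)$ of $Z_h$, and put $v_0=w$. In the first call made by $T_w$, all the terms $R_{\sigma_0\dots\sigma_{i-1}}$ return $0$, by downward induction on $i$. In the second call, $R_{\sigma_0\dots\sigma_{i-1}}$ returns $1$ whenever $v_j\in\sigma_j$ for all $j<i$. This is again a downward induction, which starts from $\varphi(u)\in\sigma'$. So $P_h$ returns $b(w)$. It follows that each $P_i$ returns $b(w)$ in the environment of any vertex of $Z_i$ above $w$. Hence $\Phi P$ converges.
\end{proof}

\subsection{Non-contractible loops}

We now assume that $\lambda$ is not contractible. We describe families of environments that no sequential program can tell apart, even by counting. This invariant is in the spirit of Sieber's sequentiality relations and of their Kripke version~\cite{Sie92,OR95}.

\begin{definition}\label{def:state}
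A \emph{state} on a context $\Gamma$ consists of a finite set $U$ of \emph{rows}, a subset $C\subseteq U$ called the \emph{core}, a map $w:U\to W$, and a closed term $\rho_u(x)$ for each row $u$ and each variable $x$. Each variable must be of one of the following kinds.
\begin{enumerate}[(a)]
\item $\rho_u(x)=S_{w(u)}$ for all $u$, or $\rho_u(x)=T_{w(u)}$ for all $u$.
\item $\rho_u(x)=s_{w(u),v_x(u)}$, where $v_x$ maps $U$ to the vertices of $Z_0$ or of $H$, and $v_x(U\setminus C)$ is a simplex or is empty.
\item $\rho_u(x)=r_0$ on $C$. On $U\setminus C$ it is either always $r_0$ or always $r_1$.
\item $x$ is ground and its values are numerals or $\Omega$. On each of the two sets $C$ and $U$, it is constant or it takes the value $\Omega$ somewhere.
\end{enumerate}
Call a non-empty subset of $C$ a simplex if every $v_x$ maps it to a simplex. The resulting $W$-complex is required to be essential.
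\end{definition}

The core of a state is itself a state, with $U=C$. It remains one if some of its rows are duplicated, since the copies can be given the same open set.

\begin{proposition}\label{prop:state}
Consider a state on $\Gamma$ and a finite sequential set $X$ of points of $\Gamma\to\iota$. Suppose that for each row $u$ we are given $\xi_u=(\gamma_u,n_u)\in X$ with $\gamma_u\lhd\sem{\rho_u}$. Then all the $\xi_u$ are equal.
\end{proposition}

\begin{proof}
We use induction on the largest size of a point of $X$, for all states at once. The base case of Definition~\ref{def:seq} is trivial. Otherwise let $x$, the sets $Y_j$ and the traces $\tau_u=\tau_{\xi_u}$ be as in that definition. It suffices to prove that all the $\tau_u$ are equal to some $\tau$, since the induction hypothesis then applies to $X_\tau$.

The term $\rho_u(x)$ is a finite decision tree, which calls its parameters on closed arguments. A \emph{run} of this tree is a path that ends on a result. It consists of \emph{calls} $(j,\vec h,m)$, meaning that the $j$-th parameter was applied to $\vec h$ and returned $m$. The head point of $\tau_u$ belongs to $\sem{\rho_u(x)}$, so it comes from a run, which we fix. The elements of the $j$-th component of $\tau_u$ are then in bijection with the calls to the $j$-th parameter. The element for $(j,\vec h,m)$ has the form $(\delta,\beta,m)\in Y_j$, with $\delta\lhd\sem{\rho_u}$ and $\beta\lhd\sem{\vec h}$. The induction hypothesis for $Y_j$ thus gives the following fact.
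\begin{itemize}
\item[$(*)$] Fix $j$. Consider a set of pairs, each made of a row $u$ and a call $(j,\vec h,m)$ of its run. If the environments $(\rho_u,\vec h)$ of these pairs form a state, then the corresponding elements of $Y_j$ are equal. In particular the results $m$ are equal.
\end{itemize}
For instance, a ground parameter that is called in all the rows of $U$, or in all the rows of $C$, returns the same result in these rows. We now examine the possible kinds of $x$.

\emph{The variable $x$ stands for $S$.} The runs choose a colour $c(u)$ for each $u\in C$, and then call $G$ once for each $v\in H_{c(u)}$. Take all these calls as the rows of a new core. The new switch is of kind (b). Each bit of $\nu_{w'}$ is $\Omega$ in the rows $u$ with $w(u)\ne w'$, so it is of kind (d). The old variables keep their kinds. The new complex is the refinement along $c$, which is essential by Lemma~\ref{lem:essential}. So we have a state, but the results $b(w(u))$ are not all equal. By $(*)$ this case cannot occur.

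\emph{The variable $x$ stands for $T$.} The runs choose a vertex $\varphi(u)\in L_{w(u)}$ for each $u\in C$. By Lemma~\ref{lem:essential}, $\varphi$ is not a solution. So there is a simplex $F\subseteq C$ such that $\varphi(F)$ is not a simplex of $K$. Take as the core the first calls to $G$ in the rows of $C$, and add the second calls in the rows of $F$. The old variables keep their kinds; for the switches this holds because $F$ is a simplex. The first new variable is of kind (c), and the last one is $\Omega$ on the core. Each variable $y_\sigma$ is $0$ on the core, and is $\Omega$ in some added row because $\varphi(F)\not\subseteq\sigma$. So we have a state, in which both results $0$ and $1$ occur. This case cannot occur either.

\emph{The variable $x$ is of kind (b).} If all the rows of $C$ were in mode $1$, they would all call $z_*$, with the results $b(w(u))$. This contradicts $(*)$.

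Suppose that both modes occur in $C$. Take as a new core all the calls to $G$ in the rows of $C$. The three triples $g_i$ occur, so each of the three new ground variables is $\Omega$ somewhere. We have a state in which both results occur, again a contradiction.

So all the rows of $C$ are in mode $0$. Suppose that some other row is in mode $1$, and let $\sigma=v_x(U\setminus C)$. Every row of $U$ calls $z_\sigma$, and the result is the mode of the row. This contradicts $(*)$. Hence all the rows are in mode $0$, and their runs are the same up to the order of the calls.

\emph{The variable $x$ is of kind (c).} The terms $r_0$ and $r_1$ have three runs in total. For any two of them, some parameter is called by both with different results. At most two of these runs occur in $C$, so by $(*)$ only one does. If $x$ is $r_0$ outside $C$, at most two runs occur in $U$. The same is true if it is $r_1$, which has a single run. By $(*)$ again, all the rows have the same run.

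\emph{The variable $x$ is of kind (d).} Every row has a run, so $x$ is never $\Omega$. It is therefore constant, and all the rows have the same run.

In the last three cases, all the rows have the same result and the same calls, and the arguments of these calls are ground. For each call, apply $(*)$ to the state $U$ extended with these arguments as constant variables. This shows that the traces $\tau_u$ are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:undec}, item (2)]
Suppose that $(m,0)\in\sem\Phi$ is live. The support of $m$ is sequential. For each $w\in W$ it contains a point $(\gamma_w,b(w))$ with $\gamma_w\lhd(\sem{S_w},\sem{T_w},\sem{s_{w,w}})$. These environments form a state with $U=C=W$, whose complex is $Z_0$. By Proposition~\ref{prop:state} the function $b$ is constant, a contradiction.
\end{proof}

\section*{Conclusion}

In a deterministic language, coherent differentiation is a way of counting uses. With a finite bound on the counts, it lets programs observe more about each other but defines no new functional. Without a bound, it defines new functionals, and the observational preorder is the inclusion of sets of live points in an effectively presented CCDC. In both cases the equivalence of finitary programs is undecidable.

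Three questions are not settled here. We have no explicit description of the observational preorder for one fixed finite order, and in particular for $\Lcd$. We do not know the exact class of functionals defined by Taylor expansion, nor whether the strictness test generates it. Finally, Corollary~\ref{cor:dichotomy} leaves out the infinite monoids whose non-zero degrees are all nilpotent, such as the rationals of $[0,1]$.

\end{document}
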